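\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}
\usepackage[hmarginratio={1:1},textwidth=400pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{questions}[theorem]{Questions}
\newenvironment{anumerate}{\begin{enumerate}[label=(\textit{\alph*})]}{\end{enumerate}}
\newenvironment{inumerate}{\begin{enumerate}[label=\normalfont(\roman*)]}{\end{enumerate}}

\newcommand{\pca}{\mathcal{A}}
\newcommand{\PER}{\mathbf{PER}}
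\newcommand{\kone}{\mathcal{K}_1}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\ci}{\mathsf{i}}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}[1]{\lVert #1\rVert}
\newcommand{\rel}{\leftrightarrow}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qdot}{\,.\,}

\title{Polymorphism in categories of partial equivalence relations is not parametric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the model of System~F by partial equivalence relations on a
nontrivial partial combinatory algebra is never \emph{relationally parametric}
in the sense of Reynolds. In particular, the universe of modest sets in the
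\emph{effective topos} is not parametric. The reason is that the support of a
partial equivalence relation can be defined by a type of System~F whose action
on relations is trivial.

We also exhibit two closed terms that are provably equal in the parametricity
logic of Plotkin and Abadi but differ in each of these models, so that no other
choice of relations repairs the failure. Over Kleene's first algebra even unary
parametricity fails.
\end{abstract}

\section*{Introduction}

Realizability toposes are categories of partial equivalence
relations~\cite{hjp80}, and one of their best known features is that they model
impredicative polymorphism. The partial equivalence relations (PERs) on the
underlying partial combinatory algebra $\pca$ form a small internal category
$\PER(\pca)$, which has products indexed by its own object of objects, computed
as intersections~\cite{hyl88,lm91}. This universe accounts for much of the
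interest in presenting realizability toposes as homotopy
categories~\cite{fre23,vdb20} and in extending them to higher
toposes~\cite{ae25}. One wants to use it for impredicative constructions in type
theory~\cite{afs18}, and for that one has to know how strongly its polymorphic
functions are constrained.

There are two classical formulations of such a constraint. Following
Strachey~\cite{str00}, a polymorphic function should be given by the same
algorithm at all types, which is true in $\PER(\pca)$ by construction. Following
Reynolds~\cite{rey83}, it should preserve all relations between types.
Bainbridge, Freyd, Scedrov and Scott~\cite{bfss90} obtained a model with the
second property by removing from each intersection the realizers that violate
it. This leaves the question whether anything has to be removed, that is,
\emph{whether the PER model is already parametric}. As far as we know the
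question has been open since then, in particular in its principal case, where
$\pca$ is Kleene's first algebra $\kone$ and the topos is the effective topos.

\medskip

We answer it negatively, for every $\pca$ with more than one element. We write
down a closed type of System~F which is inhabited in $\PER(\pca)$ and has no
inhabitant that preserves relations (Theorem~\ref{thm:main}). The counterexample
comes from a definability result: there is a type $\supp Y$ which denotes,
uniformly in $Y$, the \emph{support} of $Y$, i.e.\ the image of $Y\to 1$ in the
topos (Theorem~\ref{thm:support}). A realizer of $\supp Y$ contains a realizer
of $Y$, and yet the relational interpretation of $\supp Y$ relates everything to
everything. The same result shows that inhabitation in the model expresses the
whole second-order propositional logic of the realizability tripos
(Corollary~\ref{cor:tripos}).

One might hope to recover parametricity by using a different class of relations,
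for instance all subobjects in the topos. This is ruled out by
Theorem~\ref{thm:equation}, which gives an equation between closed terms that is
derivable in the logic of Plotkin and Abadi~\cite{pa93} and false in every
$\PER(\pca)$. The two terms are implementations of one abstract data type, so
representation independence fails in the model. For $\kone$ we go further: binary
parametricity fails at a type of rank two (Theorem~\ref{thm:rank-two}), and
unary parametricity fails too (Theorem~\ref{thm:unary}).

All our counterexamples use the empty relation, and all of them have a
polymorphic \emph{argument}. We do not decide whether parametricity holds at
types whose quantifiers all stand in front (Questions~\ref{q:open}).

\subsection*{Related work.}

Earlier results on the question are mostly positive. Hyland, Robinson and
Rosolini~\cite{hrr90a} showed that over $\kone$ the polymorphic encodings of
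algebraic data types contain only the expected elements, and Freyd, Robinson and
Rosolini~\cite{frr92} studied when uniform families are automatically dinatural.
The closest negative result that we know of is due to Rummelhoff~\cite{rum04},
who constructed a particular algebra over which the polymorphic type of natural
numbers has non-standard elements. That phenomenon does not occur over $\kone$.

Several ingredients of our proofs are familiar. Instantiating a quantifier at a
PER built from the realizers at hand is the method of~\cite{hrr90a}. The pair of
guards $\neg P$, $\neg\neg P$ plays the part of the codiscrete object $\nabla 2$
in~\cite{hrr90b}, and realizers that list several candidates without saying which
is correct occur in~\cite{lvo13}. The type $\supp Y$ has the shape of the
impredicative propositional truncation of~\cite{afs18}. The connection between
non-parametric functions and weak excluded middle is the subject
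of~\cite{bels18}, and the use of the recursion theorem in
Section~\ref{sec:kleene} follows the pattern of the Rice--Shapiro theorem.

\section{The model and its relational interpretation}

Throughout, $\pca$ is a partial combinatory algebra with at least two elements;
see~\cite[Chapter~1]{vo08}. We write $\ck,\cs$ for its basic combinators and $\ci$
for the identity combinator. We use the abstraction $\lambda x\qdot t$ given by
combinatory completeness. Its closed instances are always defined, and
$(\lambda x\qdot t)\,a=t[a/x]$ whenever the right-hand side is defined. An
expression occurring in a statement such as $fa\in U$ is thereby asserted to be
defined.

\begin{notation}
We write $\bar a=\ck a$ for the constant function with value $a$. The pairing
combinator is $\cp=\lambda abc\qdot cab$, and $\pair{a,b}=\cp ab$. Thus
$\pair{a,b}\,c=cab$ whenever the latter is defined. There are projections
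$\cp_0,\cp_1$ with $\cp_0\pair{a,b}=a$ and $\cp_1\pair{a,b}=b$. As pairing is
injective, $\pca$ is infinite, and we fix three distinct elements $a_0,a_1,a_2$.
\end{notation}

A \emph{PER} is a symmetric and transitive relation $R$ on $\pca$. Its
\emph{domain} $\dom R=\{a\mid a\mathrel R a\}$ is partitioned into
\emph{classes}. We call $R$ \emph{subterminal} if it has at most one class, that
is, if $R=U^2=U\times U$ for some $U\subseteq\pca$. We put $\zero=\emptyset$ and
$\one=\pca^2$. The PER $R\to S$ is defined by
\[
f\mathrel{(R\to S)}g\quad\Longleftrightarrow\quad
fa\mathrel S gb\ \text{ whenever }\ a\mathrel R b .
\]
Note that $\zero\to S=\one$ for every $S$.

The \emph{types} of System~F are generated from variables by $\to$ and $\forall$.
A type $T$ with free variables $\vec X$ assigns to PERs $\vec R$ a PER
$T(\vec R)$, where $\to$ is interpreted as above and
\[
(\forall X\qdot T)(\vec R)=\bigcap\nolimits_S T(\vec R,S),
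\]
with $S$ ranging over all PERs. A closed term of type $T$ denotes the class of
the element of $\dom T$ obtained by erasing its type information. This is the
\emph{PER model} $\PER(\pca)$.

We abbreviate $\bot=\forall X\qdot X$, $\neg T=T\to\bot$ and $\top=\neg\bot$.
Then $\bot$ denotes $\zero$ and $\top$ denotes $\one$, and
\begin{equation}\label{eq:guards}
(\neg R,\neg\neg R)=
\begin{cases}
(\one,\zero)&\text{if $R$ is empty,}\\
(\zero,\one)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}\label{def:relations}
\begin{anumerate}
\item A \emph{relation} $\rho:R\rel R'$ between PERs is a subset of
$\dom R\times\dom R'$ which is a union of products of classes. It is \emph{full}
if it is all of $\dom R\times\dom R'$. The \emph{identity relation}
$\eq_R:R\rel R$ is $R$ itself.
\item For $\rho:R\rel R'$ and $\sigma:S\rel S'$, the relation
$\rho\to\sigma:(R\to S)\rel(R'\to S')$ consists of the pairs $(f,f')$ of elements
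of the respective domains such that $(a,a')\in\rho$ implies
$(fa,f'a')\in\sigma$.
\item A type $T$ assigns to relations $\vec\rho:\vec R\rel\vec R'$ a relation
$T[\vec\rho\,]:T(\vec R)\rel T(\vec R')$. Arrows are interpreted as in (b), and
$(\forall X\qdot T)[\vec\rho\,]$ consists of the pairs of elements of the
respective domains which lie in $T[\vec\rho,\sigma]$ for every relation $\sigma$
between any two PERs.
\item The model is \emph{parametric} if
$T[\eq_{R_1},\dots,\eq_{R_n}]=\eq_{T(\vec R)}$ for all $T$ and $\vec R$.
\end{anumerate}
\end{definition}

Condition (d) is Reynolds' \emph{identity extension} property. For a closed type
$T$ it implies that the relation $T[\,]$ relates every element of $\dom T$ to
itself. The next lemma follows directly from the definitions, and we often use it
without comment.

\begin{lemma}\label{lem:basic}
\begin{inumerate}
\item If $S$ is subterminal then so is $R\to S$, and its domain consists of all
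$f$ such that $fa\in\dom S$ for every $a\in\dom R$. Intersections of subterminal
PERs are subterminal.
\item If $\rho$ is empty or $\sigma$ is full, then $\rho\to\sigma$ is full. If
$T[\vec\rho,\sigma]$ is full for every $\sigma$, then
$(\forall X\qdot T)[\vec\rho\,]$ is full.\qed
\end{inumerate}
\end{lemma}

\begin{notation}
We write $\omega:\zero\rel\one$ for the only relation between these two PERs,
which is empty. By~\eqref{eq:guards} the relations $\neg\omega:\one\rel\zero$ and
$\neg\neg\omega:\zero\rel\one$ are empty as well.
\end{notation}

\begin{remark}
PERs are the modest objects of the topos obtained from the realizability tripos
$I\mapsto P(\pca)^I$. The relations of Definition~\ref{def:relations} are the
regular subobjects of products of modest objects, and are those used
in~\cite{bfss90}.
\end{remark}

\section{Two subterminal types}

\begin{definition}
We define the types
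\begin{align*}
DX&=\forall R\qdot(\neg X\to R)\to(\neg\neg X\to R)\to R,\\
C(Z,R)&=\forall P\qdot(\neg P\to Z)\to(\neg\neg P\to Z)\to R,\\
KZ&=\forall R\qdot C(Z,R)\to R.
\end{align*}
For a PER $Z$, a \emph{$Z$-thunk} is an element of $\dom(\one\to Z)$, i.e.\ an
everywhere defined function whose values lie in a single class of $Z$. A pair
$(f,g)$ of elements of $\pca$ is \emph{$Z$-good} if at least one of $f,g$ is a
$Z$-thunk.
\end{definition}

In terms of the usual encodings of sums and existential types, $DX$ is
$\neg X+\neg\neg X$, and $KZ$ is
$\exists P\qdot(\neg P\to Z)\times(\neg\neg P\to Z)$. The next two lemmas
determine their realizers and their action on relations.

\begin{lemma}\label{lem:D}
Let $X$ be a PER. Put $j=0$ if $X$ is empty and $j=1$ otherwise.
\begin{inumerate}
\item $DX$ has exactly one class. It contains $d_j$, where
$d_0=\lambda fg\qdot f\ck$ and $d_1=\lambda fg\qdot g\ck$.
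\item For $d\in\dom DX$ and $b_0,b_1\in\pca$ we have
$d\,\bar b_0\,\bar b_1=b_j$.
\item The relation $D[\omega]:D\zero\rel D\one$ is empty.
\end{inumerate}
\end{lemma}
\begin{proof}
Suppose that $X$ is empty; the other case is symmetric. Then
$DX=\bigcap_R\big((\one\to R)\to\one\to R\big)$, and $d_0$ lies in its domain. Let
$d\in\dom DX$, and let $f$ be an $R$-thunk with values in the class $V$. Then $f$
is also a $V^2$-thunk, so $dfg\in V$ for all $g$. Since equivalent thunks have
their values in the same class, any two elements of $\dom DX$ are equivalent.
Taking $R=\{b_0\}^2$ gives (ii).

For (iii), let $\tau:\one\rel\one$ be the empty relation. The relations
$\neg\omega\to\tau$ and $\neg\neg\omega\to\tau$ are full, and so they contain
$(\ci,\ci)$. If $(d,d')$ were in $D[\omega]$ then $(d\ci\ci,d'\ci\ci)$ would be in
$\tau$.
\end{proof}

\begin{lemma}\label{lem:K}
Let $Z$ be a PER.
\begin{inumerate}
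\item\label{lem:K-intro} If $(f,g)$ is $Z$-good then $\pair{f,g}\in\dom KZ$.
\item\label{lem:K-read} If $q\in\dom KZ$ then $q\cp=\pair{f,g}$ for a $Z$-good
pair $(f,g)$.
\item\label{lem:K-sub} $KZ$ is subterminal.
\item\label{lem:K-full} The relation $K[\sigma]$ is full for every
$\sigma:Z\rel Z'$.
\end{inumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:guards} we have
\begin{equation}\label{eq:C}
C(Z,R)=\big((\one\to Z)\to\one\to R\big)\;\cap\;\big(\one\to(\one\to Z)\to R\big).
\end{equation}

\emph{Ad \ref{lem:K-intro}.} If $c$ and $c'$ are equivalent in $C(Z,R)$ then
$cfg\mathrel R c'fg$, by the first term of~\eqref{eq:C} if $f$ is a $Z$-thunk and
by the second if $g$ is.

\emph{Ad \ref{lem:K-read}.} Let $G=\{\pair{f,g}\mid(f,g)\text{ is $Z$-good}\}$. By
\eqref{eq:C} we have $\cp\in\dom C(Z,G^2)$. Instantiating the quantifier of $KZ$
at $G^2$ gives $q\cp\in G$.

\emph{Ad \ref{lem:K-sub}.} If $Z$ is empty then so is $KZ$,
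by~\ref{lem:K-read}. Otherwise fix a $Z$-thunk $e$, and let $c\in\dom C(Z,R)$. We
claim that $cfg\mathrel R cee$ for every $Z$-good pair $(f,g)$. If $f$ is a
$Z$-thunk, the first and then the second term of~\eqref{eq:C} give
$cfg\mathrel R cfe\mathrel R cee$. If $g$ is a $Z$-thunk, the second and then the
first give $cfg\mathrel R ceg\mathrel R cee$.

Let $V$ be the class of $cee$. By the claim $c\in\dom C(Z,V^2)$, and hence
$qc\in V$ for every $q\in\dom KZ$. If $c'$ is equivalent to $c$ then $c'ee\in V$,
so that in the same way $q'c'\in V$ for every $q'\in\dom KZ$. Thus $q$ and $q'$ are
equivalent.

\emph{Ad \ref{lem:K-full}.} We may assume that $Z$ and $Z'$ are nonempty, and
choose a $Z$-thunk $e$ and a $Z'$-thunk $e'$. By~\ref{lem:K-intro}
and~\ref{lem:K-sub} it is enough to relate $\pair{e,e}$ to $\pair{e',e'}$. So let
$\tau:R\rel R'$ and $(c,c')\in C[\sigma,\tau]$, and instantiate the quantifier
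of $C$ at $\omega$. The relations
\[
\neg\omega\to\sigma\;:\;(\one\to Z)\rel\one
\qquad\text{and}\qquad
\neg\neg\omega\to\sigma\;:\;\one\rel(\one\to Z')
\]
are full, so both contain $(e,e')$. Therefore $(cee,c'e'e')\in\tau$.
\end{proof}

The pair $(f,g)$ in~\ref{lem:K-read} depends only on $q$. If one element $q$
realizes $KZ$ for several PERs $Z$, then the same two candidates $f,g$ have to
serve all of them. Both of the next two sections rest on this observation.

\section{Supports and the failure of parametricity}

\begin{definition}
We define the type
\[
\supp Y=\forall Z\qdot(Y\to KZ)\to KZ .
\]
\end{definition}

\begin{theorem}\label{thm:support}
\begin{inumerate}
\item\label{thm:support-iso} There are $\eta,\ve\in\pca$ such that for every PER
$Y$, the element $\eta$ maps $\dom Y$ into $\dom\supp Y$, and $\ve$ maps
$\dom\supp Y$ into $\dom Y$. Moreover $\supp Y$ is subterminal. Thus it is
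isomorphic to the support $(\dom Y)^2$ of $Y$, uniformly in $Y$.
\item\label{thm:support-full} For every relation $\rho:Y\rel Y'$, the induced
relation $\supp Y\rel\supp{Y'}$ is full.
\end{inumerate}
\end{theorem}
\begin{proof}
Subterminality and the second claim follow from Lemma~\ref{lem:basic} together
with parts~\ref{lem:K-sub} and~\ref{lem:K-full} of Lemma~\ref{lem:K}. For $\eta$
we take $\lambda yu\qdot uy$. To define $\ve$, put
\[
u=\lambda y\qdot\big\langle\,\ck\pair{a_0,y},\;\ck\pair{a_1,y}\,\big\rangle
\qquad\text{and}\qquad
\ve=\lambda h\qdot\cp_1\big(\cp_0(hu\cp)\,\ck\big).
\]
Let $Y$ be a PER and $h\in\dom\supp Y$. For $j=0,1$ consider the subterminal PER
\[
Z_j=\{\pair{a_j,y}\mid y\in\dom Y\}^2 .
\]
If $y\in\dom Y$ then $\ck\pair{a_j,y}$ is a $Z_j$-thunk, so that
$uy\in\dom KZ_j$ by Lemma~\ref{lem:K}\ref{lem:K-intro}. As $KZ_j$ is subterminal
this gives $u\in\dom(Y\to KZ_j)$, and hence $hu\in\dom KZ_j$, for both values of
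$j$.

By Lemma~\ref{lem:K}\ref{lem:K-read} we have $hu\cp=\pair{f,g}$, where one of
$f,g$ is a $Z_0$-thunk and one of $f,g$ is a $Z_1$-thunk. The domains of $Z_0$ and
$Z_1$ are disjoint, so $g$ cannot be both. Therefore $f$ is a $Z_j$-thunk for some
$j$. This means that $f\ck=\pair{a_j,y}$ with $y\in\dom Y$, and then $\ve h=y$.
\end{proof}

\begin{theorem}\label{thm:main}
The model $\PER(\pca)$ is not parametric. More precisely, the closed type
\[
T=\forall X\qdot\supp{DX}\to DX
\]
denotes a nonempty PER, and the relation $T[\,]$ is empty.
\end{theorem}
\begin{proof}
For every $X$ the element $\ve$ maps $\dom\supp{DX}$ into $\dom DX$. Since $DX$ is
subterminal, it follows that $\ve\in\dom T$.

Suppose that $(e,e')\in T[\,]$, and instantiate the quantifier at $\omega$. The
elements $\eta d_0\in\dom\supp{D\zero}$ and $\eta d_1\in\dom\supp{D\one}$ are
related by Theorem~\ref{thm:support}\ref{thm:support-full}. Hence
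$(e(\eta d_0),e'(\eta d_1))\in D[\omega]$, which contradicts
Lemma~\ref{lem:D}(iii).
\end{proof}

\begin{remarks}
\begin{anumerate}
\item The failure can be observed at $\Bool=\forall R\qdot R\to R\to R$. Let
$\mathsf{t},\mathsf{f}$ be the Church booleans. By Lemma~\ref{lem:D}(ii), the
element $\lambda h\qdot\ve h\,\bar{\mathsf{t}}\,\bar{\mathsf{f}}$ has type
$\forall X\qdot\supp{DX}\to\Bool$ in the model, and it returns $\mathsf{t}$
exactly when $X$ is empty. Its argument ranges over a PER with a single class, so
the function does nothing other than inspect the type $X$.
\item For each $X$ there is exactly one morphism $\supp{DX}\to DX$, so $\ve$
commutes with all isomorphisms of PERs. Requiring invariance under isomorphism, as
one would in a univalent setting, therefore does not remove it.
\end{anumerate}
\end{remarks}

Theorem~\ref{thm:support} also relates the model to the tripos it comes from. A
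type $\varphi$ can be read as a formula of second-order propositional logic. It is
then interpreted in the realizability tripos by letting variables range over
subsets of $\pca$, with $U\Rightarrow V=\{f\mid fa\in V\text{ for all }a\in U\}$
and with intersection for $\forall$. A closed formula is \emph{valid} if its
interpretation is nonempty. Realizers of formulas are not required to respect any
equivalence relation. Let $\varphi^\circ$ be the type obtained from $\varphi$ by
replacing each atomic subformula $X$ with $\supp X$.

\begin{corollary}\label{cor:tripos}
A closed formula $\varphi$ is valid in the realizability tripos over $\pca$ if and
only if $\varphi^\circ$ is inhabited in $\PER(\pca)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:basic}(i), the PER $\varphi^\circ(\vec R)$ is subterminal for
all $\varphi$ and $\vec R$. We find by induction elements $\eta_\varphi$ and
$\ve_\varphi$ which, for all $\vec R$, map the interpretation of $\varphi$ at the
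sets $\dom R_i$ into $\dom\varphi^\circ(\vec R)$ and back. For variables these are
$\eta$ and $\ve$. For implications we take
$\eta_{\varphi\to\psi}=\lambda fa\qdot\eta_\psi(f(\ve_\varphi a))$ and
$\ve_{\varphi\to\psi}=\lambda fa\qdot\ve_\psi(f(\eta_\varphi a))$. For
$\forall X\qdot\varphi$ we keep $\eta_\varphi$ and $\ve_\varphi$, which is possible
because every subset of $\pca$ is the domain of a PER.
\end{proof}

\section{A parametric equation that fails in the model}

Theorem~\ref{thm:main} refers to a particular class of relations, and it reasons
about them classically. In this section we give a counterexample that depends on
neither.

Recall that the logic of Plotkin and Abadi~\cite{pa93} is an intuitionistic
predicate logic over the terms of System~F, with extensional $\beta\eta$-equality
and with quantifiers over types, elements and relations. For a type $T$ and
relations $\vec\rho$, the relation $T[\vec\rho\,]$ is defined by the syntactic
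counterparts of the clauses in Definition~\ref{def:relations}. The logic has the
axiom scheme
\begin{description}
\item[(par)] for all $c:\forall X\qdot T$, all types $X,X'$ and all
$\rho\subseteq X\times X'$, the elements $cX$ and $cX'$ are related by
$T[\vec\eq,\rho]$.
\end{description}
Here $\vec\eq$ assigns the equality relation to the free variables of
$\forall X\qdot T$. Applying (par) to the empty relation shows that the existence
of an element of $\bot$ is contradictory.

For $z:Z$ we write $\bar z$ for a constant function with value $z$ on any type,
and we put
\[
\iota z=\Lambda R\qdot\lambda c\qdot c\,\top\,\bar z\,\bar z\;:\;KZ .
\]

\begin{lemma}\label{lem:logic}
The following is derivable: for all $\sigma\subseteq Z\times Z'$, all $q:KZ$ and
all $z:Z'$, the elements $q$ and $\iota z$ are related by $K[\sigma]$.
\end{lemma}
\begin{proof}
We argue in the logic. Let $\tau\subseteq R\times R'$, and let $c:C(Z,R)$ and
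$c':C(Z',R')$ be related by $C[\sigma,\tau]$. Put $r'=c'\,\top\,\bar z\,\bar z$.
We have to show $\tau(q\,R\,c,\,r')$, and do so in three steps.
\begin{enumerate}
\item \emph{For every type $Q$ we have $c'\,Q\,\bar z\,\bar z=r'$.} Apply (par) to
$c'$ and the empty relation between $Q$ and $\top$. Two constant functions with
value $z$ are related by $\pi\to\eq$ for every relation $\pi$, so the results are
equal.
\item \emph{For every type $P$ and all $f:\neg P\to Z$ and $g:\neg\neg P\to Z$ we
have $\tau(c\,P\,f\,g,\,r')$.} Instantiate the hypothesis on $c,c'$ at the empty
relation between $P$ and $\neg P$. The functions $f$ and
$\bar z:\neg\neg P\to Z'$ are related, since any two arguments $a:\neg P$ and
$a':\neg\neg P$ produce the element $a'a:\bot$. For the same reason $g$ is related
to $\bar z:\neg\neg\neg P\to Z'$. So $c\,P\,f\,g$ is $\tau$-related to
$c'\,(\neg P)\,\bar z\,\bar z$, which equals $r'$ by step~1.
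\item Define $\theta\subseteq R\times R$ by $\theta(r,s)\equiv\tau(r,r')$. By
step~2, $c$ is related to itself by $C[\eq,\theta]$. Applying (par) to $q$ and
$\theta$ gives $\theta(q\,R\,c,\,q\,R\,c)$, which is the claim.\qedhere
\end{enumerate}
\end{proof}

\begin{definition}
Let $i=\lambda x\qdot x:\neg\bot$ and $n=\lambda f\qdot fi:\neg\neg\top$. We define
the types
\begin{align*}
HX&=\forall Z\qdot(\neg X\to KZ)\to(\neg\neg X\to Z)\to KZ,\\
\exists X\qdot HX&=\forall R\qdot(\forall X\qdot HX\to R)\to R,
\end{align*}
and the closed terms
\begin{align*}
h_0&=\Lambda Z\qdot\lambda uv\qdot ui\;:\;H\bot,
& t_0&=\Lambda R\qdot\lambda c\qdot c\,\bot\,h_0\;:\;\exists X\qdot HX,\\
h_1&=\Lambda Z\qdot\lambda uv\qdot\iota(vn)\;:\;H\top,
& t_1&=\Lambda R\qdot\lambda c\qdot c\,\top\,h_1\;:\;\exists X\qdot HX.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:equation}
\begin{inumerate}
\item The equation $t_0=t_1$ is derivable in the logic of Plotkin and Abadi.
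\item The terms $t_0$ and $t_1$ have different denotations in $\PER(\pca)$.
\end{inumerate}
\end{theorem}
\begin{proof}
\emph{Ad (i).} Let $\rho$ be the empty relation between $\bot$ and $\top$. By
Lemma~\ref{lem:logic}, the results $ui$ and $\iota(v'n)$ are related by
$K[\sigma]$ whatever $\sigma$, $u$ and $v'$ are. Hence $h_0$ and $h_1$ are related
by $H[\rho]$. For any $c:\forall X\qdot HX\to R$, the axiom (par) now gives
$c\,\bot\,h_0=c\,\top\,h_1$, and $t_0=t_1$ follows by extensionality.

\emph{Ad (ii).} The PER $HX$ is subterminal. It equals $H\zero$ if $X$ is empty
and $H\one$ otherwise. We claim that the sets $U_0=\dom H\zero$ and
$U_1=\dom H\one$ are disjoint. Suppose that $h$ lies in both, and put
\[
u=\ck\pair{\bar a_0,\bar a_1},\qquad v=\bar a_2,\qquad
Z_j=\{a_j\}^2\quad(j=0,1,2).
\]
For $j=0,1$ we have $u\in\dom(\one\to KZ_j)$ by
Lemma~\ref{lem:K}\ref{lem:K-intro}, and trivially $v\in\dom(\zero\to Z_j)$. So
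$h\in U_0$ gives $huv\in\dom KZ_j$. We also have $u\in\dom(\zero\to KZ_2)$ and
$v\in\dom(\one\to Z_2)$, so $h\in U_1$ gives $huv\in\dom KZ_2$. By
Lemma~\ref{lem:K}\ref{lem:K-read} it follows that $huv\cp=\pair{f,g}$, where each
of the three distinct elements $a_0,a_1,a_2$ equals $f\ck$ or $g\ck$. This is
impossible, and the claim is proved.

Consequently $R=U_0^2\cup U_1^2$ is a PER, and
$\ci\in\dom\bigcap_X(HX\to R)$. Applying the erasure of $t_j$ to $\ci$ yields the
erasure of $h_j$, which lies in $U_j$. The two results are not equivalent in $R$,
so the erasures of $t_0$ and $t_1$ are not equivalent in $\exists X\qdot HX$.
\end{proof}

\begin{remarks}
\begin{anumerate}
\item By the theorem, no interpretation of relations makes $\PER(\pca)$ a model of
the logic of Plotkin and Abadi, as long as equality keeps its meaning. This applies
in particular to the interpretation by arbitrary subobjects in the internal logic
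of the realizability topos.
\item The logic is sound for the modified model of~\cite{bfss90};
see~\cite{bm05}. Therefore no closed term of type $(\exists X\qdot HX)\to\Bool$
separates $t_0$ from $t_1$. They are two implementations of an abstract type which
no program can tell apart, but which every PER model distinguishes.
\end{anumerate}
\end{remarks}

\section{Kleene's first algebra}\label{sec:kleene}

From now on $\pca=\kone$, the natural numbers with partial recursive application.
Here there are two further counterexamples. Both use the fact that a suitable
choice of a hidden type makes the first finitely many values of a function
irrelevant.

\begin{lemma}\label{lem:eventually}
Let $V$ be a class of a PER $X$, and let $w,w'\in\mathbb N$ be such that
$wn\in V$ and $w'n\in V$ for all sufficiently large $n$. Then there is a nonempty
PER $Y$ such that $w$ and $w'$ are equivalent in $(X\to Y)\to X$.
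\end{lemma}
\begin{proof}
Suppose that the hypothesis holds for $n\geq N$, and pick $x\in V$. Choose a number
$y$ different from all defined values $nx$ with $n<N$, and let $Y=\{y\}^2$. Every
$n\in\dom(X\to Y)$ satisfies $nx=y$, and hence $n\geq N$.
\end{proof}

If the empty type and sums are regarded as primitive, then the type in the next
theorem has rank two: its only inner quantifier stands at the head of an argument.

\begin{theorem}\label{thm:rank-two}
Let $LX=\forall Y\qdot\neg\neg Y\to((DX\to Y)\to DX)\to DX$. In $\PER(\kone)$ the
type $T=\forall X\qdot LX\to DX$ is inhabited, and the relation $T[\,]$ is empty.
\end{theorem}
\begin{proof}
We first show that $L[\omega]$ is full. Let $\sigma:Y\rel Y'$. If $Y$ or $Y'$ is
empty, then $\neg\neg\sigma$ is empty. Otherwise $D[\omega]\to\sigma$ contains a
pair of constant functions, since $D[\omega]$ is empty, and therefore
$(D[\omega]\to\sigma)\to D[\omega]$ is empty. In both cases
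Lemma~\ref{lem:basic}(ii) applies. The PERs $L\zero$ and $L\one$ contain
$\lambda nw\qdot d_0$ and $\lambda nw\qdot d_1$ in their respective domains, so
$L[\omega]$ is nonempty. As $D[\omega]$ is empty, so is $T[\,]$.

To inhabit $T$, let $h\in\dom LX$, and let $j\in\{0,1\}$ be as in
Lemma~\ref{lem:D}. Since $DX$ is subterminal and $d_j\in\dom DX$, it is enough to
compute $j$ from $h$. Write $\delta(w)$ for the computation
$h\,0\,w\,\bar0\,\bar1$. By Lemmas~\ref{lem:eventually} and~\ref{lem:D}(ii),
\begin{equation}\label{eq:delta}
\delta(w)=j\quad\text{whenever $wn=d_j$ for all sufficiently large $n$.}
\end{equation}
By the recursion theorem with parameters we can compute from $h$ indices $w_0,w_1$
of total functions such that
\[
w_i\,n=
\begin{cases}
d_{1-i}&\text{if $\delta(w_i)$ halts with value $i$ within $n$ steps,}\\
d_i&\text{otherwise.}
\end{cases}
\]
If $\delta(w_j)$ did not halt with value $j$, then $w_j$ would be constant with
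value $d_j$, contrary to~\eqref{eq:delta}. If $\delta(w_{1-j})$ halted with value
$1-j$, then $w_{1-j}$ would eventually have value $d_j$, again contrary
to~\eqref{eq:delta}. So $j$ is the unique $i$ for which $\delta(w_i)$ halts with
value $i$, and we find it by running the two computations in parallel.
\end{proof}

We turn to the unary version of parametricity. A \emph{predicate} on a PER $R$ is a
union of classes of $R$. Types act on predicates by the clauses of
Definition~\ref{def:relations} with one coordinate instead of two. Thus
$\pi\to\pi'$ consists of the elements of the domain of the function space which map
$\pi$ into $\pi'$, and $\forall$ ranges over all predicates on all PERs. The model
is \emph{unary parametric} if every type sends full predicates to the full
predicate.

\begin{theorem}\label{thm:unary}
The model $\PER(\kone)$ is not unary parametric. More precisely, let
\begin{align*}
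WX&=\forall R\qdot\big(\forall Y\qdot\neg\neg Y\to((X\to Y)\to X)\to R\big)\to R,\\
T&=\forall X\qdot\neg\neg X\to(KX\to X)\to WX .
\end{align*}
Then $T$ is inhabited, and the predicate $T[\,]$ is empty.
\end{theorem}
\begin{proof}
Let $o$ be the empty predicate on $\one$. We show that $K[o]$ and $W[o]$ are empty.
In both types we instantiate $R$ at $o$ and use the argument $\ck$. It is enough to
see that $\ck$ satisfies the required predicate, and it does so vacuously, for the
following reasons.
\begin{itemize}
\item Let $\pi$ be a predicate on a PER $P$. By~\eqref{eq:guards}, one of $\neg\pi$
and $\neg\neg\pi$ is the full predicate on $\one$. So one of $\neg\pi\to o$ and
$\neg\neg\pi\to o$ is empty.
\item Let $\pi$ be a predicate on a PER $Y$. If $Y$ is empty then so is
$\neg\neg\pi$. Otherwise $o\to\pi$ contains a constant function, and so
$(o\to\pi)\to o$ is empty.
\end{itemize}
It follows that $K[o]\to o$ is the full predicate on the nonempty PER
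$K\one\to\one$. Also $\neg\neg o$ is the full predicate on $\one$. Since $W[o]$ is
empty, instantiating $X$ at $o$ shows that $T[\,]$ is empty.

To inhabit $T$, define indices $e_n$ and $w_h$, computably in $h$ and $n$, by
\[
e_0=\bar 0,\qquad e_{n+1}=\lambda x\qdot h\pair{e_n,\bar n},\qquad
w_h\,n\simeq e_n\,0 .
\]
We claim that an index of the function $m\mapsto(h\mapsto\pair{0,w_h})$ lies in
$\dom T$. If $X$ is empty there is nothing to check. So let $X$ be nonempty, and let
$h$ and $h'$ be equivalent in $KX\to X$. Since $KX$ has exactly one class, all values
of $h$ and $h'$ on $\dom KX$ lie in a single class $V$ of $X$.

Suppose that $n\in\dom X$, or that $e_n$ is an $X$-thunk. Then
$\pair{e_n,\bar n}\in\dom KX$ by Lemma~\ref{lem:K}\ref{lem:K-intro}, so $e_{n+1}$
is an $X$-thunk with values in $V$. By induction, $w_h\,n\in V$ for all $n$ greater
than the least element of $\dom X$. The same holds for $w_{h'}$. By
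Lemma~\ref{lem:eventually} there is a nonempty $Y$ such that $w_h$ and $w_{h'}$ are
equivalent in $(X\to Y)\to X$.

Now let $R$ be a PER, and let $c$ and $c'$ be equivalent in
$\forall Y\qdot\neg\neg Y\to((X\to Y)\to X)\to R$. Instantiating at the $Y$ just
found gives $c\,0\,w_h\mathrel R c'\,0\,w_{h'}$. Thus $\pair{0,w_h}$ and
$\pair{0,w_{h'}}$ are equivalent in $WX$, as claimed.
\end{proof}

Two problems remain open.

\begin{questions}\label{q:open}
\begin{anumerate}
\item Does $\PER(\kone)$ satisfy identity extension for all types
$\forall\vec X\qdot T$ with $T$ quantifier-free? Our arguments say nothing about
this case, since they use one polymorphic argument at several types at once.
\item Is there a nontrivial $\pca$ for which $\PER(\pca)$ is unary parametric? The
proof of Theorem~\ref{thm:unary} enumerates the algebra, so it does not apply to
Scott's graph model or to Kleene's second algebra.
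\end{anumerate}
\end{questions}

\end{document}
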